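\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}

\title[Extremal convex domains for exit time moments]{Extremal convex domains \\ for the moments of the exit time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded convex domain of $\RR^N$, we consider the largest $p$-th moment of the exit time of Brownian motion, multiplied by the $p$-th power of the first Dirichlet eigenvalue. Ba\~nuelos, Mariano and Wang conjectured that the cube maximizes this product among the convex domains which are symmetric in each coordinate.
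\par
We disprove the conjecture in every dimension $N\ge 2$. The cube loses to an elliptic cylinder whenever $p/N$ exceeds an absolute constant. In high dimension, it also loses whenever $p/N$ is small. Hence there is no exponent $p$ for which the conjecture holds in all dimensions.
\par
We also solve the corresponding minimum problem. For all $p>0$ and $N\ge 2$, the infimum over convex domains is the value of the product on a slab. For $p=1$, this is an inequality of Payne. The proof combines a gradient bound for the first eigenfunction with a concavity property of the one-dimensional heat flow.
\end{abstract}

\maketitle

\raggedbottom

\section{Introduction}
There are two common ways to say how long a warm body takes to cool down. One can look at the exponential rate at which its temperature eventually decays, or one can average over the whole cooling process at the point that retains heat best. The former is the reciprocal of a time and the latter is a time, so their product depends only on the shape of the body. In this paper, we ask which convex shapes make such products large or small.
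\par
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain, and let $u=u_\Om$ be the solution of
\begin{equation}
\label{heat}
u_t=\De u \ \mbox{ in } \ \Om\times(0,\infty), \quad u=0 \ \mbox{ on } \ \pa\Om\times(0,\infty), \quad u(\cdot,0)=1 \ \mbox{ in } \ \Om,
\end{equation}
given by the Dirichlet heat semigroup. Its rate of decay is the \textit{first Dirichlet eigenvalue} $\la(\Om)$ of $-\De$. The averages that we have in mind are the \textit{moments}
$$
w_p(x)=\frac1{\Ga(p)}\int_0^\infty t^{p-1}u(x,t)\,dt, \quad p>0.
$$
Thus $w_p=(-\De)^{-p}1$, and $w_1$ is the \textit{torsion function} of $\Om$. If $\tau$ is the time at which a standard Brownian motion started at $x$ leaves $\Om$, then $u(x,t)=\PP_x(\tau>2t)$ and $\EE_x[\tau^p]=2^p\,\Ga(p+1)\,w_p(x)$. We shall study the scale invariant quantity
$$
F_p(\Om)=\la(\Om)^p\,\sup_\Om w_p.
$$
\par
Most of the literature concerns $p=1$. Payne \cite{Pa} proved that $F_1\ge\pi^2/8$ on convex domains, this being the value on a slab. Without convexity, the infimum drops to $1$ (see \cite{vdB, HLP}). In the opposite direction, Ba\~nuelos and Carroll \cite{BC} observed that the equilateral triangle does better than the disk. Henrot, Lucardesi and Philippin \cite{HLP} proved that a convex maximizer exists and conjectured that, in the plane, it is that triangle. Vogt \cite{Vo} showed that $F_1\le N/8+O(\sqrt N)$ for all domains.
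\par
General exponents were taken up by Ba\~nuelos, Mariano and Wang in \cite{BMW}, where $2^p\,\Ga(p+1)F_p$ is denoted by $G_{p,N}$. Let $\cS_N$ be the class of bounded convex domains in $\RR^N$ which are symmetric in each coordinate, and set
$$
M_{p,N}=\sup_{\Om\in\cS_N}F_p(\Om), \qquad I=\Bigl(-\frac\pi2,\frac\pi2\Bigr), \qquad Q_N=I^N.
$$
They proved that $M_{p,N}$ is attained for all $p>0$ and $N\ge2$, and they conjectured that \textit{the cube $Q_N$ is a maximizer}. Our first result shows that this is false in every dimension.

\begin{thm}
\label{th:cube}
There are positive absolute constants $c$, $C$ and $N_0$ such that
$$
F_p(Q_N)<M_{p,N}
$$
in each of the following cases:
\begin{enumerate}[(i)]
\item $N\ge2$ and $p\ge C N$;
\item $N\ge N_0$ and $0<p\le c\,N$.
\end{enumerate}
\end{thm}
\noindent
In both cases it is enough to modify a two-dimensional factor of the cube. The better domain is $E\times I^{N-2}$, where $E$ is a thin ellipse in case (i) and a disk in case (ii). In either case $E$ is independent of $p$ and $N$. The two cases have different causes. At equal eigenvalue, the center of a thin ellipse is warmer than that of a square for large times, whereas the center of a disk is warmer for small times.
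\par
Theorem \ref{th:cube} does not identify the maximizers. Nor does it decide whether the cube is one of them for the remaining pairs $(p,N)$, which include $p=1$ and $N=2$. However, the conjecture cannot be repaired by allowing a constant factor, as our next result shows. Here, $B_N$ is the unit ball of $\RR^N$.

\begin{thm}
\label{th:size}
For every $N\ge2$, we have that
\begin{equation}
\label{size-p}
\liminf_{p\to\infty}\frac{M_{p,N}}{F_p(Q_N)}\ge\Bigl(\frac{\pi}{\sqrt8}\Bigr)^{N-1}.
\end{equation}
For every $p>0$, we have that
\begin{equation}
\label{size-N}
\liminf_{N\to\infty}\frac1{(\log N)^p}\,\frac{F_p(B_N)}{F_p(Q_N)}\ge\Bigl(\frac2{\pi^2}\Bigr)^p.
\end{equation}
Moreover, $F_1(B_N)>F_1(Q_N)$ for every $N\ge2000$.
\end{thm}
\noindent
Notice that $\pi/\sqrt8=1.1107\cdots$. The number $2000$ is chosen to keep the computation short.
\par
We now turn to the minimum problem. For a general exponent, the bound available so far is $F_p\ge1$. It is due to Biswas and L\H{o}rinczi \cite{BiL} for convex domains and to \cite[Theorem 1.1]{BMW} for arbitrary ones. We obtain the optimal constant for convex domains from an estimate that holds at each time. The model is the temperature at the midpoint of $I$:
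\begin{equation}
\label{def-S}
S(t)=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2t}.
\end{equation}

\begin{thm}
\label{th:two-sided}
Let $\Om\subset\RR^N$ be a bounded convex domain and set $\la=\la(\Om)$. Then
\begin{equation}
\label{temperature-bounds}
S(\la t)\le\sup_{x\in\Om}u(x,t)\le 2^N e^{-\la t} \ \mbox{ for every } \ t>0,
\end{equation}
and
\begin{equation}
\label{moment-bounds}
\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^{2p+1}}\le F_p(\Om)\le2^N \ \mbox{ for every } \ p>0.
\end{equation}
The two lower bounds are optimal, even within $\cS_N$. They also hold for smooth bounded domains whose boundary has non-negative mean curvature.
\end{thm}
\noindent
The left-hand side of \eqref{moment-bounds} equals $\pi^2/8$ for $p=1$, in agreement with \cite{Pa}. It equals $5\pi^4/384$ for $p=2$ and tends to $4/\pi$ as $p\to\infty$. The upper bound in \eqref{temperature-bounds} should be compared with those for general domains in \cite{Vo} and \cite[Section 2]{BMW}, which decay like $e^{-(1-\ve)\la t}$ with a constant that blows up as $\ve\to0$. By \eqref{size-p} and its proof, the base $2$ cannot be replaced by a number smaller than $\sqrt2$.
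\par
The lower bounds rest on the gradient estimate of Payne and Stakgold \cite{PS} for the first eigenfunction, which we use in the form given by Magnanini and Poggesi \cite{MP}. The idea of turning such an estimate into a barrier by composition with a one-dimensional profile goes back to Payne \cite{Pa}, in the stationary case. Here the profile depends on time, and the concavity that it needs comes from Jacobi's product formula.
\par
Section \ref{sec:bounds} collects the properties of $S$ and contains the proof of Theorem \ref{th:two-sided}. In Section \ref{sec:large-p} we study thin ellipsoids, and prove Theorem \ref{th:cube} (i) and \eqref{size-p}. The statements about high dimensions are proved in Section \ref{sec:large-N}.

\section{The temperature of a convex conductor}
\label{sec:bounds}
We shall use two elementary facts without further mention. The temperature $u_\Om$ increases with $\Om$. On a Cartesian product, temperatures multiply and first eigenvalues add. We denote by $\phi$ the positive first eigenfunction of $\Om$ whose maximum is $1$.

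\subsection{The one-dimensional profile}
The interval $I$ has first eigenvalue $1$ and first eigenfunction $\cos y$. We write its temperature as a function of that eigenfunction. By Fourier expansion, $u_I(y,t)=V(\cos y,t)$, where
$$
V(s,t)=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2t}\,T_{2k+1}(s)
$$
and $T_m$ is the Chebyshev polynomial defined by $T_m(\cos y)=\cos my$. On $[-1,1]$, each derivative of $T_m$ is bounded by a power of $m$. Hence $V$ is smooth on $[0,1]\times(0,\infty)$. It satisfies $V(0,t)=0$, $V(1,t)=S(t)$, and
\begin{equation}
\label{equation-V}
V_t=(1-s^2)\,V_{ss}-s\,V_s.
\end{equation}

\begin{lem}[Concavity of the profile]
\label{lem:profile}
For every $t>0$, the function $V(\cdot,t)$ is increasing and concave on $[0,1]$.
\end{lem}

\begin{proof}
Set $r=e^{-8t}$. Jacobi's product formula for the theta function $\vartheta_1$ (see \cite[\S 21.3]{WW}) states that
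$$
\sum_{k=0}^\infty(-1)^ke^{-(2k+1)^2t}\sin(2k+1)y=e^{-t}\sin y\prod_{n=1}^\infty(1-r^n)(1-2r^n\cos2y+r^{2n}).
$$
The left-hand side equals $\frac\pi4\,V_s(\cos y,t)\sin y$. Therefore,
\begin{equation}
\label{product}
V_s(s,t)=\frac4\pi\,e^{-t}\prod_{n=1}^\infty(1-r^n)\bigl[(1+r^n)^2-4r^ns^2\bigr].
\end{equation}
Each factor in square brackets is positive and decreasing for $s\in[0,1]$, and so the same is true of $V_s$.
\end{proof}

\begin{cor}
\label{cor:S}
The function $S$ takes values in $(0,1)$ and has the following properties.
\begin{enumerate}[(a)]
\item $S(t+t')\le S(t)\,S(t')$ for $t,t'>0$. In particular, $S$ is strictly decreasing.
\item The function $\si(t)=e^tS(t)$ is non-decreasing and tends to $4/\pi$ as $t\to\infty$.
\item For every $t>0$, it holds that
$$
1-S(t)\ge 2\erfc\Bigl(\frac{\pi}{4\sqrt t}\Bigr)-2\erfc\Bigl(\frac{3\pi}{4\sqrt t}\Bigr).
$$
Moreover, $t\log[1-S(t)]\to-\pi^2/16$ as $t\to0^+$.
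\end{enumerate}
\end{cor}

\begin{proof}
The strong maximum principle gives $0<S<1$. By Lemma \ref{lem:profile},
$$
S(t)\cos y\le u_I(y,t)\le S(t) \ \mbox{ for } \ y\in I.
$$
We let these three functions evolve for a time $t'$ and evaluate them at $y=0$. We get $e^{-t'}S(t)\le S(t+t')\le S(t)\,S(t')$. Together with \eqref{def-S}, this proves (a) and (b).
\par
The method of images gives
$$
1-S(t)=2\sum_{k=0}^\infty(-1)^k\erfc\Bigl(\frac{(2k+1)\pi}{4\sqrt t}\Bigr).
$$
This is an alternating series with decreasing terms. Since $\erfc(x)\sim e^{-x^2}/(x\sqrt\pi)$ as $x\to\infty$, (c) follows.
\end{proof}

By Lemma \ref{lem:profile}, the center is the warmest point of $Q_N$ at all times. Since $\la(Q_N)=N$, we have that
\begin{equation}
\label{F-cube}
F_p(Q_N)=\frac{N^p}{\Ga(p)}\int_0^\infty t^{p-1}S(t)^N\,dt\le\Bigl(\frac4\pi\Bigr)^N,
\end{equation}
where the inequality comes from Corollary \ref{cor:S} (b).

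\begin{rem}[Rectangular boxes]
The cube does maximize $F_p$ among boxes. Indeed, \eqref{equation-V} and \eqref{product} give $-S'(t)=\frac4\pi e^{-t}\prod_{n}(1-e^{-8nt})^3$, which is log-concave. Hence its tail integral $S$ is log-concave too. The central temperature of a box with first eigenvalue $N$ has the form $\prod_iS(a_it)$, with $a_i>0$ and $a_1+\dots+a_N=N$. By Jensen's inequality, it is at most $S(t)^N$.
\end{rem}

\subsection{Bounds from below and from above}
We recall the following estimate (see \cite{PS} and \cite[Section 3.1]{MP}). If $\Om$ is a smooth bounded domain and $\pa\Om$ has non-negative mean curvature, then
\begin{equation}
\label{gradient}
|\na\phi|^2\le\la(\Om)\,(1-\phi^2) \ \mbox{ on } \ \overline{\Om}.
\end{equation}

\begin{lem}[A barrier from below]
\label{lem:below}
Let $\Om$ be a smooth bounded domain whose boundary has non-negative mean curvature, and set $\la=\la(\Om)$. Then
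$$
u(x,t)\ge V(\phi(x),\la t) \ \mbox{ for } \ (x,t)\in\Om\times(0,\infty).
$$
In particular, if $z$ is a maximum point of $\phi$, then $u(z,t)\ge S(\la t)$ for every $t>0$.
\end{lem}

\begin{proof}
For $\ve>0$, set $v(x,t)=V(\phi(x),\la t+\ve)$. This function is smooth on $\overline\Om\times[0,\infty)$, vanishes on $\pa\Om\times[0,\infty)$, and is at most $1$. From $\De\phi=-\la\phi$ and \eqref{equation-V}, we compute that
$$
v_t-\De v=\la V_t-V_{ss}|\na\phi|^2+\la\,\phi\,V_s=V_{ss}\,\bigl[\la\,(1-\phi^2)-|\na\phi|^2\bigr].
$$
The right-hand side is non-positive by Lemma \ref{lem:profile} and \eqref{gradient}. By the maximum principle, $v$ lies below the Dirichlet heat flow of $v(\cdot,0)$, which in turn lies below $u$. We conclude by letting $\ve\to0$.
\end{proof}

\begin{lem}[A bound from above]
\label{lem:above}
If $\Om\subset\RR^N$ is a bounded convex domain, then $u(x,t)\le2^Ne^{-\la(\Om)t}$ for all $x\in\Om$ and $t>0$.
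\end{lem}

\begin{proof}
Let $k_t(x,y)$ be the Dirichlet heat kernel of $\Om$, extended by zero. By a theorem of Brascamp and Lieb \cite[Section 6]{BL}, $k_t(x,\cdot)$ is log-concave. Hence
$$
k_t(x,x)\,k_t(x,y)\le k_t\Bigl(x,\frac{x+y}2\Bigr)^2 \ \mbox{ for every } \ y\in\RR^N.
$$
Integrating in $y$ and using the semigroup property, we obtain
$$
k_t(x,x)\,u(x,t)\le2^Nk_{2t}(x,x).
$$
The eigenfunction expansion of the kernel shows that $k_{2t}(x,x)\le e^{-\la(\Om)t}k_t(x,x)$. Since $k_t(x,x)>0$, the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:two-sided}]
Both upper bounds follow from Lemma \ref{lem:above}.
\par
Suppose that $\pa\Om$ is smooth and has non-negative mean curvature. The lower bound in \eqref{temperature-bounds} is then contained in Lemma \ref{lem:below}. Since the point $z$ in that lemma is independent of $t$, we also have that
$$
F_p(\Om)\ge\la^pw_p(z)\ge\frac1{\Ga(p)}\int_0^\infty t^{p-1}S(t)\,dt=\frac4\pi\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^{2p+1}}.
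$$
Termwise integration is allowed, because the last series converges absolutely.
\par
Next, let $\Om$ be any bounded convex domain. We may assume that $0\in\Om$. For $0<\theta<1$, choose a smooth convex domain $\Om'$ with $\theta\,\Om\subset\Om'\subset\Om$. Then $\la(\Om')\le\la/\theta^2$. By Lemma \ref{lem:below}, there is a point $z'\in\Om'$ such that
$$
u_\Om(z',t)\ge u_{\Om'}(z',t)\ge S(\la t/\theta^2) \ \mbox{ for every } \ t>0.
$$
We obtain both lower bounds by arguing as before and letting $\theta\to1$.
\par
Finally, the box $I\times(-L,L)^{N-1}$ belongs to $\cS_N$ and its temperature is at most $S(t)$. Its first eigenvalue tends to $1$ as $L\to\infty$. Thus, neither lower bound can be improved.
\end{proof}

\section{Moments of large order}
\label{sec:large-p}
When $p$ is large, $w_p$ is governed by the behavior of $u$ for large times. Let $z$ be a maximum point of $\phi$. The eigenfunction expansion of $u$ gives that
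\begin{equation}
\label{amplitude}
\lim_{t\to\infty}e^{\la(\Om)t}u(z,t)=A(\Om), \ \mbox{ where } \ A(\Om)=\frac{\|\phi\|_\infty\|\phi\|_1}{\|\phi\|_2^2}.
\end{equation}
For the cube, $A(Q_N)=(4/\pi)^N$. We look for a domain in $\cS_N$ with a larger amplitude.

\subsection{Thin ellipsoids}
Each side of a box contributes a cosine to $\phi$, and hence a factor $4/\pi$ to $A$, regardless of its length. The long directions of a thin ellipsoid contribute Gaussians instead, and the factor of a Gaussian is $\sqrt2>4/\pi$. The appearance of the harmonic oscillator in thin domains is well known (see \cite{FS, BF}). We include a proof of the simple version that we need.

\begin{lem}
\label{lem:ellipsoid}
Set $n=N-1$ and, for $\ve>0$, let
$$
E_\ve=\bigl\{(x,y)\in\RR^n\times\RR:\ \ve^2|x|^2+(2y/\pi)^2<1\bigr\}.
$$
Then
$$
\liminf_{\ve\to0^+}A(E_\ve)\ge\frac4\pi\,2^{n/2}.
$$
\end{lem}

\begin{proof}
In the variables $\xi=\sqrt\ve\,x$ and $y$, the ellipsoid becomes
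$$
D_\ve=\bigl\{(\xi,y):\ \ve|\xi|^2<1,\ |y|<\pi a(\xi)/2\bigr\}\subset\RR^n\times I, \quad a(\xi)=\sqrt{1-\ve|\xi|^2}.
$$
The eigenvalue $\la_\ve=\la(E_\ve)$ is the minimum of
$$
\int\bigl(\ve\,|\na_\xi f|^2+f_y^2\bigr)\,d\xi\,dy
$$
among the functions $f\in H^1_0(D_\ve)$ with $\|f\|_2=1$. Let $\psi_\ve\ge0$ be the minimizer, extended by zero to $\RR^n\times I$. The quotient in \eqref{amplitude} is unaffected by linear changes of variables, so that $A(E_\ve)=\|\psi_\ve\|_\infty\|\psi_\ve\|_1$.
\par
We first bound $\la_\ve$ from above. Fix $g\in C^\infty_c(\RR^n)$ with $\|g\|_2=1$. For small $\ve$, the function
$$
f(\xi,y)=g(\xi)\,\sqrt{\frac2{\pi a(\xi)}}\,\cos\frac y{a(\xi)}
$$
is admissible. On the support of $g$, we have $a^{-2}=1+\ve|\xi|^2+O(\ve^2)$ and $\na a=O(\ve)$. Hence
$$
\la_\ve\le1+\ve\int_{\RR^n}\bigl(|\na g|^2+|\xi|^2g^2\bigr)\,d\xi+O(\ve^2).
$$
The infimum of the last integral over $g$ is $n$, the lowest eigenvalue of $-\De+|\xi|^2$. Therefore,
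\begin{equation}
\label{eigenvalue-above}
\limsup_{\ve\to0^+}\frac{\la_\ve-1}\ve\le n.
\end{equation}
\par
On the other hand, the Poincar\'e inequality on each vertical segment of $D_\ve$ gives
$$
\int(\pa_y\psi_\ve)^2\ge\int a^{-2}\psi_\ve^2\ge1+\ve\int|\xi|^2\psi_\ve^2.
$$
Let $P$ and $P'$ be the orthogonal projections of $L^2(\RR^n\times I)$ onto the functions of the form $e^{-|\xi|^2/2}h(y)$ and $h(\xi)\cos y$, respectively. The two lowest eigenvalues of $-\De+|\xi|^2$ are $n$ and $n+2$, and those of $I$ are $1$ and $4$. Thus,
$$
n+2\,\|\psi_\ve-P\psi_\ve\|_2^2\le\int\bigl(|\na_\xi\psi_\ve|^2+|\xi|^2\psi_\ve^2\bigr)\le\frac{\la_\ve-1}\ve
$$
and
$$
1+3\,\|\psi_\ve-P'\psi_\ve\|_2^2\le\int(\pa_y\psi_\ve)^2\le\la_\ve.
$$
By \eqref{eigenvalue-above}, it follows that $\psi_\ve-PP'\psi_\ve\to0$ in $L^2$. The range of $PP'$ is spanned by
$$
\psi_0(\xi,y)=e^{-|\xi|^2/2}\cos y.
$$
Since $\psi_\ve$ is non-negative and has unit norm, we infer that $\psi_\ve\to\psi_0/\|\psi_0\|_2$ in $L^2$.
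\par
The norms of $L^1$ and $L^\infty$ are lower semicontinuous under this convergence, as one sees by passing to almost everywhere convergent subsequences. Hence
$$
\liminf_{\ve\to0^+}A(E_\ve)\ge\frac{\|\psi_0\|_\infty\|\psi_0\|_1}{\|\psi_0\|_2^2}=\frac{2\,(2\pi)^{n/2}}{(\pi/2)\,\pi^{n/2}}=\frac4\pi\,2^{n/2},
$$
as claimed.
\end{proof}

\subsection{Comparison with the cube}
For $p,\la>0$, we introduce the probability measure on $(0,\infty)$ given by
$$
d\mu_{p,\la}=\frac{\la^p}{\Ga(p)}\,t^{p-1}e^{-\la t}\,dt.
$$
It has mean $p/\la$ and variance $p/\la^2$. By Chebyshev's inequality,
\begin{equation}
\label{chebyshev}
\mu_{p,\la}\bigl((0,T)\bigr)\le\frac4p \ \mbox{ whenever } \ p\ge2\la T.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{th:cube} (i)]
Since $4\sqrt2/\pi>16/\pi^2$, Lemma \ref{lem:ellipsoid} provides an ellipse $E\in\cS_2$ with $A(E)>16/\pi^2$. After a dilation, we may assume that $\la(E)=2$. Let $z$ be a maximum point of its first eigenfunction, and set
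$$
\de(t)=e^{2t}\bigl[u_E(z,t)-S(t)^2\bigr].
$$
By Corollary \ref{cor:S} (b), we have $\de\ge-16/\pi^2>-2$. By the same corollary and \eqref{amplitude}, there are $\eta,T>0$ such that $\de\ge\eta$ on $[T,\infty)$.
\par
The cylinder $\Om=E\times I^{N-2}$ belongs to $\cS_N$ and $\la(\Om)=N$. Its temperature at $(z,0)$ is $u_E(z,t)\,S(t)^{N-2}$. Thus, \eqref{F-cube} gives
$$
F_p(\Om)-F_p(Q_N)\ge\int_0^\infty\de\,\si^{N-2}\,d\mu_{p,N}.
$$
We have $\si\le\si(T)$ on $(0,T)$ and $\si\ge\si(T)$ on $[T,\infty)$. If $p\ge2NT$, we then obtain from \eqref{chebyshev} that
$$
F_p(\Om)-F_p(Q_N)\ge\si(T)^{N-2}\Bigl[\eta-\frac{4\,(2+\eta)}p\Bigr].
$$
The claim follows with $C=\max\{2T,\,4(2+\eta)/\eta\}$.
\end{proof}

\begin{proof}[\bf Proof of \eqref{size-p}]
For any bounded domain $\Om$, with $\la=\la(\Om)$ and $z$ as in \eqref{amplitude}, we have that
$$
F_p(\Om)\ge\int_0^\infty e^{\la t}u(z,t)\,d\mu_{p,\la}.
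$$
Hence, \eqref{amplitude} and \eqref{chebyshev} give $\liminf_{p\to\infty}F_p(\Om)\ge A(\Om)$. We apply this to $E_\ve$ and let $\ve\to0$. By Lemma \ref{lem:ellipsoid},
$$
\liminf_{p\to\infty}M_{p,N}\ge\frac4\pi\,2^{(N-1)/2}.
$$
It remains to use the inequality in \eqref{F-cube}.
\end{proof}

\section{Conductors in high dimension}
\label{sec:large-N}
The cube $Q_N$ has $2N$ faces, all at distance $\pi/2$ from its center. When $N$ is large, the center therefore cools down in a short time. In this regime, it is the behavior of the temperature as $t\to0^+$ that matters.

\subsection{Rounding a square factor}
Let $D$ be the disk centered at the origin such that $\la(D)=2=\la(Q_2)$. Its radius is $R=j/\sqrt2$, where $j=2.4048\cdots$ is the first zero of the Bessel function $J_0$. Thus $R>1.7>\pi/2$.

\begin{lem}
\label{lem:disk}
There is $t_1\in(0,1)$ such that $u_D(0,t)>S(t)^2$ for $0<t\le4t_1$.
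\end{lem}

\begin{proof}
The regular dodecagon inscribed in $D$ has inradius
$$
\rho=R\cos\frac\pi{12}>1.6>\frac\pi2.
$$
To leave $D$, a Brownian motion started at the origin must hit one of the twelve lines that carry its sides. By the reflection principle,
$$
1-u_D(0,t)\le12\erfc\Bigl(\frac\rho{2\sqrt t}\Bigr).
$$
As $t\to0^+$, the logarithm of the right-hand side is asymptotic to $-\rho^2/(4t)$, and $\rho^2/4>\pi^2/16$. Corollary \ref{cor:S} (c) then gives $u_D(0,t)>S(t)>S(t)^2$ for small $t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:cube} (ii)]
The cylinder $\Om=D\times I^{N-2}$ belongs to $\cS_N$ and $\la(\Om)=N$. By \eqref{F-cube}, it suffices to prove that
$$
J=\int_0^\infty t^{p-1}\bigl[u_D(0,t)-S(t)^2\bigr]S(t)^{N-2}\,dt>0.
$$
By Lemma \ref{lem:disk}, the term in square brackets is positive on $(0,4t_1]$. Let $\eta>0$ be its minimum on $[t_1,2t_1]$. The contribution of $(0,4t_1]$ to $J$ is then at least
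$$
\eta\,t_1^p\,S(2t_1)^N\log2.
$$
\par
By Corollary \ref{cor:S} (b), we have $t\,S(t)\le1$ and $\int_0^\infty S\,dt\le2$. If $p\le N-1$, the contribution of $(4t_1,\infty)$ is therefore at least
$$
-\int_{4t_1}^\infty\frac1t\,\bigl[t\,S(t)\bigr]^p\,S(t)^{N-1-p}\,S(t)\,dt\ge-\frac{S(4t_1)^{N-1-p}}{2t_1}.
$$
\par
Set $\alpha=t_1S(4t_1)<1$ and $\beta=S(2t_1)/S(4t_1)>1$. The two estimates show that $J>0$ as soon as $p\le N-1$ and
\begin{equation}
\label{sufficient}
2\,\eta\,\alpha^{p+1}\beta^N\log2>1.
\end{equation}
Choose $c\in(0,1/2]$ such that $\alpha^c\ge\beta^{-1/2}$. If $p\le cN$, then $p\le N-1$ and $\alpha^p\beta^N\ge\beta^{N/2}$. Hence \eqref{sufficient} holds for all $N$ larger than an absolute constant.
\end{proof}

\subsection{The cube and the ball}
It is known that $F_p(B_N)$ has order $N^p$, at least for $p\ge1$, and that no domain does asymptotically better (see \cite{Vo} and \cite[Theorem 1.1]{BMW}). We give a short proof of the lower bound for all $p>0$.

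\begin{lem}
\label{lem:ball}
We have $F_1(B_N)\ge N/8$ and, for every $p>0$,
$$
\liminf_{N\to\infty}\frac{\Ga(p+1)\,F_p(B_N)}{N^p}\ge\frac1{8^p}.
$$
\end{lem}

\begin{proof}
For $f\in H^1_0(B_N)$, an integration by parts gives
$$
N\|f\|_2^2=-2\int_{B_N} f\,x\cdot\na f\,dx\le2\,\|f\|_2\|\na f\|_2.
$$
Thus, $\la(B_N)\ge N^2/4$. By solving $-\De w_1=1$ and $-\De w_2=w_1$, we find that
$$
w_1=\frac{1-|x|^2}{2N}, \qquad w_2=\frac{1-|x|^2}{4N^2}-\frac{1-|x|^4}{8N(N+2)}.
$$
This proves the first claim.
\par
Let $\tau$ be the exit time from $B_N$ of a Brownian motion started at the origin. Since $\EE[\tau]=2w_1(0)$ and $\EE[\tau^2]=8w_2(0)$, the variable $N\tau$ has mean $1$ and variance $2/(N+2)$. It therefore converges to $1$ in probability, and $\liminf_{N\to\infty}\EE[(N\tau)^p]\ge1$. The second claim follows from
$$
\Ga(p+1)\,F_p(B_N)\ge\Bigl[\frac{\la(B_N)}2\Bigr]^p\EE[\tau^p]\ge\Bigl(\frac N8\Bigr)^p\,\EE[(N\tau)^p].
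$$
This completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:size}]
Inequality \eqref{size-p} was proved in Section \ref{sec:large-p}.
\par
Fix $h>0$. By Corollary \ref{cor:S} (a), we have $S(t)\le S(h)^k$ for $kh<t\le(k+1)h$ and $k=0,1,\dots$. Hence, \eqref{F-cube} gives that
\begin{equation}
\label{cube-above}
\Ga(p+1)\,F_p(Q_N)\le(Nh)^p\sum_{k=0}^\infty\bigl[(k+1)^p-k^p\bigr]S(h)^{Nk}.
\end{equation}
Take $\theta>1$ and choose $h=\theta\pi^2/(16\log N)$. Corollary \ref{cor:S} (c) gives $1-S(h)=N^{-1/\theta+o(1)}$, so that $S(h)^N\to0$ as $N\to\infty$. The sum in \eqref{cube-above} then tends to $1$. Since $\theta>1$ is arbitrary,
$$
\limsup_{N\to\infty}\Bigl(\frac{\log N}N\Bigr)^p\,\Ga(p+1)\,F_p(Q_N)\le\Bigl(\frac{\pi^2}{16}\Bigr)^p.
$$
Together with Lemma \ref{lem:ball}, this proves \eqref{size-N}.
\par
Finally, take $p=1$ and $h=1/10$ in \eqref{cube-above}, and set $x=\pi\sqrt{10}/4=2.4836\cdots$. We have that
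$$
\erfc(x)\ge\frac{e^{-x^2}}{x\sqrt\pi}\Bigl(1-\frac1{2x^2}\Bigr)>4.3\cdot10^{-4}, \qquad \erfc(3x)\le e^{-9x^2}<10^{-20}.
$$
By Corollary \ref{cor:S} (c), $1-S(1/10)>8.5\cdot10^{-4}$. For $N\ge2000$, it follows that $S(1/10)^N<e^{-1.7}<1/5$. Therefore,
$$
F_1(Q_N)\le\frac N{10}\,\frac1{1-S(1/10)^N}<\frac N8\le F_1(B_N),
$$
and the proof is complete.
\end{proof}

\end{document}
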